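\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bd}{\mathbf d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
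\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Automatic strictness of ground state representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\R$ act on a topological group $G$ by automorphisms $\alpha_t$, with
fixed point group $G^0$. A ground state representation of $(G,\alpha)$ is
strict if it has the same commutant as the representation of $G^0$ on its
ground states. Neeb and Russo asked whether this is automatic for periodic
$\alpha$. We prove that it is whenever one-parameter groups satisfy the
Trotter formula and generate the group in a suitable sense. This covers
connected Banach--Lie groups, mapping groups, diffeomorphism groups, direct
limits, and their extensions. The representation need only be continuous: we
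assume no smooth or analytic vectors and no boundedness on the ground states.
The result extends to almost periodic actions and to actions with a spectral
gap. For equicontinuous mean ergodic actions it holds for all representations
that have a spectral gap or are semibounded. Simple examples show that the
answer is negative for general topological groups, and that strictness does
not pass to direct sums.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a Hausdorff topological group $G$ with a continuous action $\alpha$ of
$\R$ by automorphisms. Write $G^0$ for the group of fixed points and
$G^\flat:=G\rtimes_\alpha\R$. A continuous unitary representation $(\pi,\cH)$
of $G^\flat$ has \emph{positive energy} if $U_t:=\pi(e,t)=e^{itH}$ with
$H\ge0$. It is a \emph{ground state representation} if, moreover,
$\cH^0:=\ker H$ is cyclic for $G$. In that case $G^0$ acts on $\cH^0$ by a
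representation $\pi^0$, and restriction to $\cH^0$ embeds the commutant
$\pi(G)'$ into $\pi^0(G^0)'$. Neeb and Russo \cite{NR} call $\pi$
\emph{strict} if this embedding is onto. With $P_0$ the projection onto
$\cH^0$, an equivalent condition is
\begin{equation}\label{eq:strict}
 P_0\,\pi(G)''P_0=\pi^0(G^0)''.
\end{equation}
All ground state representations of $(G,\alpha)$ are strict if and only if
the pair has the \emph{unique extension property}, which says that $\pi^0$
determines $\pi$ up to equivalence \cite[\S2.3]{NR}. Their classification then
becomes a question about $G^0$.

For infinite dimensional groups, strictness has mostly been obtained from
holomorphic induction, which requires regularity of both the group and the
representation.
\begin{itemize}
\item In \cite[\S5.3]{NR}, building on \cite{Ne13}, $G$ is a Banach--Lie
group or a suitable Fr\'echet--Lie group of Baker--Campbell--Hausdorff (BCH)
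type, $\pi$ is smooth, and $\pi^0$ is norm continuous. The same paper treats
Heisenberg groups, compact connected groups and direct limits of compact Lie
groups.
\item Niestijl \cite{Ni26} removed the norm continuity of $\pi^0$. He works
with connected regular BCH Fr\'echet--Lie groups whose complexified Lie
algebra has a triangular decomposition, and he assumes that analytic vectors
for $G$ are dense in $\cH^0$. This is the closest earlier result.
\item The Virasoro group is not of BCH type and was treated separately in
\cite{NS15,Ze15}.
\end{itemize}
Two questions are left open in \cite[\S\S2.3, 5.3]{NR}: does periodicity of
$\alpha$ imply strictness, and is strictness preserved by direct sums?

We work with \emph{Trotter pairs} $(G,\alpha)$ (Definition~\ref{def:trotter}).
Essentially, $G^\flat$ has a complete Lie algebra whose addition is given by
the Trotter formula, and its one-parameter groups generate a dense subgroup.
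Every smooth action on a connected Banach--Lie group, mapping group, group of
compactly supported diffeomorphisms, direct limit of finite dimensional Lie
groups, or an extension of such groups, defines a Trotter pair. So does every
continuous action on a connected locally compact group.

\begin{main}
Let $(G,\alpha)$ be a Trotter pair. A continuous ground state representation
$\pi$ is strict as soon as one of the following conditions holds, where
$\alpha$ is considered on the Lie algebra:
\begin{itemize}
\item[\rm(a)] $\alpha$ is periodic or, more generally, almost periodic;
\item[\rm(b)] $\alpha$ has polynomially bounded orbits and a spectral gap at $0$;
\item[\rm(c)] $\alpha$ is equicontinuous and mean ergodic, and $0$ is isolated
in $\Spec(H)$;
\item[\rm(d)] $\alpha$ is equicontinuous and mean ergodic, and $\pi$ is
semibounded.
\end{itemize}
The same is true for smooth representations of $G^\flat$ whenever $G$ is a
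connected regular Lie group with complete Lie algebra and $\alpha$ is smooth.
\end{main}

The conditions are spelled out in Subsection~\ref{ss:main}. Part (a) answers
the first question for all Trotter pairs, and (a) and (b) yield the unique
extension property. They contain the strictness theorems of \cite{NR} for
compact groups, for their direct limits, and for elliptic elements of
connected Banach--Lie groups with $0$ isolated in the spectrum. They also apply
to representations without any non-zero smooth vector
(Example~\ref{ex:nonsmooth}). For general topological groups, both questions
have a negative answer (Section~\ref{sec:counter}).

The proof uses order instead of complex geometry. The adjoint orbit of the
generator of $\alpha$ is represented by non-negative operators, and these add
as closed quadratic forms. By averaging over $\alpha$, we dominate a dense set
of them by operators commuting with $P_0$. The smooth vectors of one
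dominating operator then replace the smooth vectors of $G$. On this domain,
positivity of the energy shows that $\pi^0$ determines all ground state
expectation values, and domination lets us pass from these to the group.

Several ingredients are borrowed. Recovering expectation values from
commutators by means of the spectrum condition is a classical device of
quantum field theory, used for loop algebras in \cite{Ta11}. Linearity of the
derived representation under the Trotter formula is due to
Belti\c t\u a--Belti\c t\u a and Neeb--Salmasian (see \cite{NS13}). Commutator
estimates relative to a single operator go back to Nelson; they are applied to
infinite dimensional groups in \cite{TL99,NSZ17,Ze15}. The averaging of
interior points of invariant cones in case (d) follows \cite{Ne10}.

We do not know whether equicontinuity and mean ergodicity alone imply
strictness (Problem~\ref{prob:open}). In particular, our theorem does not
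contain Niestijl's for actions whose continuous spectrum accumulates at $0$.
Nor do we determine which representations of $G^0$ occur as some $\pi^0$.

The paper is organized as follows. Section~\ref{sec:cone} introduces Trotter
pairs and the positive cone. Section~\ref{sec:dom} constructs an invariant
domain for the elements dominated by a given one. In Section~\ref{sec:crit} we
prove a general criterion for strictness, from which Section~\ref{sec:auto}
derives the Main Theorem and its consequences. Section~\ref{sec:counter}
contains the counterexamples.

\subsection*{Notation}
\begin{itemize}
\item Scalar products are linear in the second argument, and
$\hat f(\lambda)=\int_\R e^{it\lambda}f(t)\,dt$.
\item Unitary representations are strongly continuous. Convergence of
operators refers to the strong topology unless stated otherwise.
\item We identify $P_0B(\cH)P_0$ with $B(\cH^0)$.
\item We use freely that a dense subspace of the domain of a selfadjoint
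operator $X$ which is invariant under $e^{i\R X}$ is a core for $X$
\cite[Thm.~VIII.11]{RS}.
\end{itemize}

\section{Trotter pairs and positive cones}\label{sec:cone}

In this section we fix the class of groups and show that the Trotter formula
controls sums of generators, both as operators and as forms.

\subsection{Trotter pairs}

\begin{defn}\label{def:trotter}
We call $(G,\alpha)$ a \emph{Trotter pair} if the following conditions hold.
\begin{itemize}
\item[(T1)] We are given a complete real locally convex space $\g^\flat$ and a
continuous map $\exp\colon\g^\flat\to G^\flat$ such that the curves
$t\mapsto\exp(tx)$, $x\in\g^\flat$, are pairwise distinct one-parameter groups.
There is a continuous linear action $\Ad$ of $G^\flat$ on $\g^\flat$ with
$\exp(\Ad(g)x)=g\exp(x)g^{-1}$, and there is $\bd\in\g^\flat$ with
$\exp(t\bd)=(e,t)$.
\item[(T2)] $\bigl(\exp(tx/k)\exp(ty/k)\bigr)^k\to\exp(t(x+y))$ as
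$k\to\infty$, locally uniformly in $t$, for all $x,y\in\g^\flat$.
\item[(T3)] $\exp(\g^\flat)$ generates a dense subgroup of $G^\flat$.
\end{itemize}
Assuming only (T1), we call a unitary representation $\pi$ of $G^\flat$ a
\emph{Trotter representation} if (T2) holds after applying $\pi$, and
$\pi(\exp\g^\flat)''=\pi(G^\flat)''$.
\end{defn}

Every unitary representation of a Trotter pair is a Trotter representation.

\begin{ex}\label{ex:trotter}
(a) Let $G$ be a connected Lie group with complete Lie algebra $\g$, and let
$\alpha$ be smooth with generator $D$ on $\g$. Put
$\g^\flat=\g\rtimes_D\R\bd$. Suppose that $G$ is $R$-regular, i.e., regulated
curves in $\g$ have evolutions in $G$ that depend smoothly on them. Then
$G^\flat$ is $R$-regular and satisfies (T2) \cite[Thms.~G, I]{Gl16}.
Approximating the logarithmic derivative of a path by step functions gives
(T3). Banach--Lie groups, the groups $C^k_c(M,K)$ with $K$ Banach, the groups
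$\mathrm{Diff}_c(M)$, countable direct limits of finite dimensional Lie
groups, and extensions of these are all $R$-regular
\cite[Thms.~A--E, G]{Gl16}.

(b) If $G$ is connected and locally compact, then $G^\flat$ is a connected
pro-Lie group. Its Lie algebra $\mathrm{Hom}(\R,G^\flat)$ satisfies (T1)--(T3)
\cite[Chs.~3, 4]{HM07}.

(c) If $G$ is a connected regular Lie group with complete Lie algebra and
$\alpha$ is smooth, then $G^\flat$ is regular, so that (T1) holds. Every smooth
representation of $G^\flat$ is a Trotter representation. Indeed, the space
$\cH^\infty$ of smooth vectors is a core for all generators, so the product
formula follows from Chernoff's Theorem \cite{Ch68}. Further, an operator $S$
commuting with $\pi(\exp\g^\flat)$ commutes weakly with the derived
representation. Hence $\la\pi(g)u,S\pi(g)v\ra$ is constant along smooth paths
for $u,v\in\cH^\infty$, and $S$ commutes with $\pi(G^\flat)$.
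\end{ex}

We write $\alpha_t:=\Ad(\exp t\bd)$ for the action on $\g^\flat$ and $\ff$ for
its space of fixed points. Note that $\exp(\ff)\subseteq G^0\times\R$. The
closed convex hull of the orbit $\alpha_\R x$ is denoted by $\co(x)$.

\subsection{The positive cone}

From now on until the end of Section~\ref{sec:crit}, $\pi$ is a ground state
representation and a Trotter representation. For $x\in\g^\flat$ define the
selfadjoint operator $H_x$ by $\pi(\exp tx)=e^{itH_x}$. Then $H_\bd=H$ and
$H_{\Ad(g)x}=\pi(g)H_x\pi(g)^{-1}$. If a net $x_j$ converges to $x$, then
$e^{itH_{x_j}}\to e^{itH_x}$ locally uniformly in $t$. As Fourier transforms
are dense in $C_0(\R)$, it follows that
\begin{equation}\label{eq:src}
 f(H_{x_j})\to f(H_x)\quad\text{for all }f\in C_0(\R).
\end{equation}

\begin{lem}\label{lem:graph}
For each $u\in\cH$, the set
$\Sigma_u:=\{(x,H_xu): u\in\dom H_x\}$ is a closed real linear subspace of
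$\g^\flat\times\cH$.
\end{lem}

\begin{proof}
A pair $(x,v)$ lies in $\Sigma_u$ if and only if
\[ e^{itH_x}u-u=i\int_0^te^{isH_x}v\,ds\quad\text{for all }t. \]
This condition is closed. Homogeneity is clear. Let
$(x,v),(y,w)\in\Sigma_u$ and $F(s):=e^{isH_x}e^{isH_y}$. Then
$F(s)u-u=is(v+w)+o(s)$, so that
\[ F(t/k)^ku-u=\frac{it}{k}\sum_{j<k}F(t/k)^j(v+w)+o(1). \]
We have $F(t/k)^j=F(r/j)^j$ with $r=jt/k$. Thus $F(t/k)^j-e^{i(jt/k)H_{x+y}}$
tends to $0$ uniformly in $j<k$: for large $j$ by the local uniformity in
(T2), and for bounded $j$ by continuity. The sum therefore converges to
$i\int_0^te^{isH_{x+y}}(v+w)\,ds$, and $(x+y,v+w)\in\Sigma_u$.
\end{proof}

Let $C:=\{x\in\g^\flat:H_x\ge0\}$. For $x\in C$ we write $q_x$ for the closed
form of $H_x$, with domain $\dom H_x^{1/2}$, and $q_x(u):=q_x(u,u)$. We need
Kato's product formula \cite{Ka78}: for non-negative selfadjoint $X,Y$ and
$s>0$,
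\[ (e^{-sX/k}e^{-sY/k})^k\to e^{-sS}P, \]
where $P$ projects onto the closure of $\dom X^{1/2}\cap\dom Y^{1/2}$ and $S$
is the form sum of $X$ and $Y$ in $P\cH$.

\begin{lem}[Additivity of forms]\label{lem:forms}
The set $C$ is a closed convex $\Ad$-invariant cone containing $\bd$. For
$x,y\in C$ we have $\dom q_{x+y}=\dom q_x\cap\dom q_y$ and $q_{x+y}=q_x+q_y$.
\end{lem}

\begin{proof}
Invariance is clear, and closedness follows from \eqref{eq:src}. For
$x,y\in C$, the functions $F_k(z):=(e^{izH_x/k}e^{izH_y/k})^k$ are contractive
and continuous for $\operatorname{Im}z\ge0$ and holomorphic for
$\operatorname{Im}z>0$. They are thus the Poisson integrals of their boundary
values. By (T2) and dominated convergence,
\[ F_k(r+is)\to e^{irH_{x+y}-s|H_{x+y}|}\quad\text{for }s>0. \]
The limit is holomorphic in $r+is$. On the negative spectral subspace of
$H_{x+y}$ it is also antiholomorphic, hence constant, so this subspace
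vanishes. Therefore $x+y\in C$. Taking $r=0$ and comparing with Kato's formula
gives $e^{-sH_{x+y}}=e^{-sS}P$. It follows that $P=\mathbf 1$ and $S=H_{x+y}$.
\end{proof}

We write $x\le y$ if $y-x\in C$.

\subsection{Compression to the ground states}

For $x\in\ff$, the operators $\pi(\exp x)$ commute with $P_0$. Let $\cN$ be the
von Neumann algebra on $\cH^0$ generated by their restrictions. Then
\begin{equation}\label{eq:chain}
 \cN\subseteq\pi^0(G^0)''\subseteq P_0\pi(G)''P_0\subseteq P_0\pi(G^\flat)''P_0 .
\end{equation}

\begin{lem}\label{lem:compress}
Let $x\in\g^\flat$, $x^0\in\co(x)\cap\ff$ and $\xi\in\cH^0\cap\dom H_x$. Then
$\xi\in\dom H_{x^0}$ and $P_0H_x\xi=H_{x^0}\xi$. In particular, if $A\in\cN'$
and also $A\xi\in\dom H_x$, then $P_0H_xA\xi=AP_0H_x\xi$.
\end{lem}

\begin{proof}
As $U_t\xi=\xi$, the pairs $(\alpha_tx,U_tH_x\xi)$ lie in $\Sigma_\xi$. Choose
a net of convex combinations $(x_j,v_j)$ of these pairs with $x_j\to x^0$. The
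$v_j$ are bounded and satisfy $P_0v_j=P_0H_x\xi$. A subnet converges weakly to
some $v$. Since the closed subspace $\Sigma_\xi$ is weakly closed,
$(x^0,v)\in\Sigma_\xi$. As $H_{x^0}$ commutes with $P_0$, we get
$H_{x^0}\xi=v=P_0v=P_0H_x\xi$. The last assertion holds because the part of
$H_{x^0}$ in $\cH^0$ is affiliated with $\cN$.
\end{proof}

\section{Dominated elements}\label{sec:dom}

In this section we fix $n\in C$ and construct a common invariant domain for a
dense set of the elements dominated by $n$. Put
\[ N:=\mathbf 1+H_n,\qquad \cF:=\dom N^{1/2},\qquad
   C_n:=\{c\in C: c\le Kn\text{ for some }K>0\}. \]

\subsection{Bounded operators attached to forms}

If $0\le c\le Kn$, then $Kq_n=q_c+q_{Kn-c}$ by Lemma~\ref{lem:forms}. Hence
$\cF\subseteq\dom q_c$, and there is a unique bounded operator
$0\le B_c\le K\mathbf 1$ with
\[ q_c(u,v)=\la N^{1/2}u,B_cN^{1/2}v\ra\quad\text{for }u,v\in\cF. \]
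The map $c\mapsto B_c$ is additive and positively homogeneous, and
$B_n=\mathbf 1-N^{-1}$. For $\eps>0$, the domain of $q_{c+\eps n}$ is exactly
$\cF$. This gives
\begin{equation}\label{eq:res}
 (\mathbf 1+H_{c+\eps n})^{-1}=N^{-1/2}S_{c,\eps}^{-1}N^{-1/2},\qquad
 S_{c,\eps}:=N^{-1}+B_c+\eps B_n\ge\min(1,\eps)\mathbf 1 .
\end{equation}

\begin{lem}\label{lem:limit}
Let $c_j\to c$ with $0\le c_j\le Kn$, and suppose that $B_{c_j}\to B$. Then
$c\in C_n$ and $B=B_c$. In particular, let $t\mapsto c_t$ be continuous on a
compact interval, with $0\le c_t\le Kn$ and $t\mapsto B_{c_t}$ continuous. Then
$c:=\int c_t\,dt$ lies in $C_n$ and $B_c=\int B_{c_t}\,dt$.
\end{lem}

\begin{proof}
We have $0\le c\le Kn$ because $C$ is closed. Since
$S_{c,1}=\mathbf 1+B_c$, the relations \eqref{eq:src} and \eqref{eq:res} give
\[ N^{-1/2}(\mathbf 1+B)^{-1}N^{-1/2}
 =\lim_j(\mathbf 1+H_{c_j+n})^{-1}
 =N^{-1/2}(\mathbf 1+B_c)^{-1}N^{-1/2}. \]
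Thus $B=B_c$. For the second assertion, apply the first to Riemann sums.
\end{proof}

\subsection{An invariant domain}

Let $\cD:=\bigcap_k\dom N^k$, a Fr\'echet space with the norms $\|N^au\|$,
$a\ge0$. Let $\cB^\infty$ be the algebra of bounded operators $B$ for which
$t\mapsto e^{itN}Be^{-itN}$ is smooth in norm. It contains $N^{-1}$, and it is
stable under adjoints and under bounded inverses. Each $B\in\cB^\infty$
preserves $\dom N$, and $[N,B]$ extends to an element of $\cB^\infty$. By
induction and interpolation, $B$ preserves $\dom N^a$ for every $a\ge0$, and
$N^aBN^{-a}$, defined on $\cD$, is bounded for every $a\in\R$. We put
\[ C_n^\infty:=\{c\in C_n:B_c\in\cB^\infty\}. \]
Note that $n\in C_n^\infty$.

\begin{lem}\label{lem:domain}
\begin{itemize}
\item[\rm(i)] For $c\in C_n$ and $0\le f\in C_c^\infty(\R)$, the element
$c_f:=\int f(t)\Ad(\exp tn)c\,dt$ lies in $C_n^\infty$, and
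$B_{c_f}=\int f(t)e^{itN}B_ce^{-itN}\,dt$. In particular, $C_n^\infty$ is dense
in $C_n$.
\item[\rm(ii)] For $c\in C_n^\infty$ we have $\cD\subseteq\dom H_c$, and
$H_c=N^{1/2}B_cN^{1/2}$ on $\cD$. The operators $e^{isH_c}$ restrict to a
locally equicontinuous group on $\cD$ with differentiable orbit maps.
\end{itemize}
\end{lem}

\begin{proof}
(i) The map $\Ad(\exp tn)$ fixes $n$, preserves the order, and conjugates
$B_c$ by $e^{itN}$. So the formula follows from Lemma~\ref{lem:limit}, and it
shows that $B_{c_f}\in\cB^\infty$. For density, let $f$ run through an
approximate identity.

(ii) Put $X_\eps:=\mathbf 1+H_{c+\eps n}$. Both $S_{c,\eps}$ and its inverse
lie in $\cB^\infty$. By \eqref{eq:res}, $X_\eps^{-1}$ maps $\dom N^a$
bijectively onto $\dom N^{a+1}$ for every $a\ge0$. Hence
$\dom X_\eps^k=\dom N^k$ with equivalent norms, and $e^{isX_\eps}$ acts on
$\cD$ with smooth orbit maps. By Lemma~\ref{lem:graph},
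$\cD\subseteq\dom H_c$, and on $\cD$ we have
$H_c=H_{c+n}-H_n=N^{1/2}B_cN^{1/2}$ and $X_\eps=\mathbf 1+H_c+\eps H_n$.
Consequently,
\[ N^{-k/2}[N^k,X_\eps]N^{-k/2}
   =\sum_{j=0}^{k-1}N^{j-(k-1)/2}\,[N,B_c]\,N^{(k-1)/2-j}. \]
The right hand side is bounded, with a norm $M_k$ independent of $\eps$. For
$u\in\cD$, Gronwall's inequality now gives
$\|N^{k/2}e^{isX_\eps}u\|^2\le e^{M_k|s|}\|N^{k/2}u\|^2$. As $\eps\to0$ we have
$e^{isX_\eps}u\to e^{is}e^{isH_c}u$ in $\cH$, so lower semicontinuity yields
\[ \|N^{k/2}e^{isH_c}u\|^2\le e^{M_k|s|}\|N^{k/2}u\|^2 . \]
This proves invariance and local equicontinuity. Applying the same estimate to
the integrand in
\[ e^{isH_c}u-u-isH_cu=-\int_0^s(s-r)e^{irH_c}H_c^2u\,dr \]
shows that the left hand side is $O(s^2)$ in each norm of $\cD$.
\end{proof}

\section{A strictness criterion}\label{sec:crit}

We now reduce strictness to a property of the ordered space $\g^\flat$. Let
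\[ C^0:=\{n\in C: e^{i\R H_n}\text{ commutes with }P_0\}. \]
By (T2), this is a convex cone. It contains $C\cap\ff$, and in particular
$\bd$.

\begin{thm}[Domination criterion]\label{thm:crit}
Let $\pi$ be a ground state representation and a Trotter representation.
Suppose that
\begin{itemize}
\item[\rm(D1)] $\co(x)\cap\ff\neq\emptyset$ for every $x\in\g^\flat$, and
\item[\rm(D2)] $\Ad(G)\bd$ lies in the closure of $\bigcup_{n\in C^0}C_n$.
\end{itemize}
Then all algebras in \eqref{eq:chain} coincide. In particular, $\pi$ is strict.
\end{thm}

\begin{proof}
Fix $n\in C^0$ with $n\ge\bd$, and use the notation of Section~\ref{sec:dom}.
Let $G_n\subseteq G^\flat$ be the subgroup generated by $\exp(C_n)$. In
Steps~1--5 we show that
\begin{equation}\label{eq:claim}
 P_0\pi(g)P_0\in\cN\quad\text{for all }g\in G_n .
\end{equation}
Since $\cN'$ is spanned by its unitaries, it suffices to fix a unitary
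$A\in\cN'$ and to show that it commutes with these operators.

\smallskip\noindent\textbf{Step 1: The ground states in $\cD$.}
As $N$ commutes with $P_0$, the space $\cD^0:=\cD\cap\cH^0=P_0\cD$ is dense in
$\cH^0$. Choose $n^0\in\co(n)\cap\ff$. By Lemma~\ref{lem:compress}, the part of
$H_{n^0}$ in $\cH^0$ extends that of $H_n$. Both are selfadjoint, so they are
equal. Hence $A$ commutes with $e^{itN}|_{\cH^0}$, and $A\cD^0=\cD^0$.

\smallskip\noindent\textbf{Step 2: A smoothed Hamiltonian.}
Choose a non-zero $f\geq 0$ in $C_c^\infty(\R)$. Since $\bd\in C_n$, we may
form $\bd_f\in C_n^\infty$ and $L:=H_{\bd_f}\ge0$. We claim that
$\ker L=\cH^0$. By Lemma~\ref{lem:domain}(i),
\[ \la u,Lu\ra=\int f(t)\,q_\bd(e^{-itN}u)\,dt\quad\text{for }u\in\cD. \]
This vanishes on $\cD^0$, so that $\cH^0\subseteq\ker L$. Conversely, let
$u\in\ker L$. As $\cD$ is a core for $L$, there are $u_j\in\cD$ with $u_j\to u$
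and $Lu_j\to0$. Fatou's Lemma and the lower semicontinuity of $q_\bd$ give
$\int f(t)q_\bd(e^{-itN}u)\,dt=0$. Thus $e^{-itN}u\in\cH^0$ for some $t$, and
therefore $u\in\cH^0$.

\smallskip\noindent\textbf{Step 3: A Lie algebra of operators.}
Let $\Gamma$ be the group generated by $\exp(C_n^\infty)$. By
Lemma~\ref{lem:domain}(ii), $\pi(\Gamma)$ acts on $\cD$ by continuous
operators. For $c\in\Ad(\Gamma)C_n^\infty$, the operator $H_c$ preserves $\cD$,
and $e^{isH_c}\in\pi(\Gamma)$ is a locally equicontinuous differentiable group
on $\cD$. Let $\fl_1$ be the real span of these operators $H_c|_\cD$, let
$\fl_{k+1}$ be the real span of $i[\fl_1,\fl_k]$, and put $\fl:=\sum_k\fl_k$.
Each $\fl_k$ consists of continuous symmetric operators on $\cD$ and is
invariant under conjugation by $\pi(\Gamma)$. By the Jacobi identity,
$i[\fl,\fl]\subseteq\fl$. We claim that
\begin{equation}\label{eq:onepoint}
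 P_0XA\xi=AP_0X\xi\quad\text{for }X\in\fl,\ \xi\in\cD^0 .
\end{equation}
For $X\in\fl_1$ this is Lemma~\ref{lem:compress}. If it holds on $\fl_k$ and
$X\in\fl_k$, then it holds for $e^{isH_c}Xe^{-isH_c}$. Differentiating at $s=0$
gives it for $i[H_c,X]$. So \eqref{eq:onepoint} follows by induction.

\smallskip\noindent\textbf{Step 4: Expectation values.}
For $X_1,\dots,X_k\in\fl$ and $\xi,\eta\in\cD^0$, put
\[ \Delta(X_1,\dots,X_k;\eta,\xi):=\la A\eta,X_1\cdots X_kA\xi\ra
   -\la\eta,X_1\cdots X_k\xi\ra . \]
We show by induction on $k$ that $\Delta=0$. For $k=0$ this is the unitarity of
$A$. Assume it for $k-1$. Interchanging two neighbouring operators changes
$\Delta$ by a multiple of an expression of length $k-1$. Hence $\Delta$ is
symmetric in $X_1,\dots,X_k$.

Put $V_t:=e^{itL}\in\pi(\Gamma)$, $Y:=X_2\cdots X_k$ and
$Y^\dagger:=X_k\cdots X_2$, and consider
\[ h(t):=\Delta(V_tX_1V_{-t},X_2,\dots,X_k;\eta,\xi). \]
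The group $V_t$ fixes $\cH^0$ pointwise. Placing $V_tX_1V_{-t}$ in the first
and in the last position, we find
\begin{align*}
 h(t)&=\la V_tX_1A\eta,YA\xi\ra-\la V_tX_1\eta,Y\xi\ra\\
     &=\la Y^\dagger A\eta,V_tX_1A\xi\ra-\la Y^\dagger\eta,V_tX_1\xi\ra .
\end{align*}
As $L\ge0$, the first line exhibits $h$ as the Fourier transform of a finite
measure on $(-\infty,0]$, and the second as that of a finite measure on
$[0,\infty)$. The two measures agree, so they are concentrated at $0$. By
Step~2, the spectral projection of $L$ at $0$ is $P_0$. With
\eqref{eq:onepoint} we obtain
\[ h(0)=\la Y^\dagger A\eta,P_0X_1A\xi\ra-\la Y^\dagger\eta,P_0X_1\xi\ra
       =\Delta(X_2,\dots,X_k;\eta,P_0X_1\xi). \]
This vanishes by the induction hypothesis, because $P_0X_1\xi\in\cD^0$.

\smallskip\noindent\textbf{Step 5: Extending $A$.}
Let $W\subseteq\cD$ be the complex span of the vectors $X_1\cdots X_k\xi$ with
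$k\ge0$, $X_j\in\fl$ and $\xi\in\cD^0$, and let $\cK$ be its closure. By
Step~4, the formula
\[ T(X_1\cdots X_k\xi):=X_1\cdots X_kA\xi \]
defines an isometry of $W$ onto itself. Extend it to a unitary operator on
$\cK$, and by $0$ on $\cK^\bot$. Then $T$ commutes with $P_0$ and restricts to
$A$ on $\cH^0$.

The operators $e^{itN}$ normalize $\fl$, preserve $\cD^0$, and commute with $A$.
Hence they preserve $W$ and commute with $T$. It follows that $W$ is a core for
the part of $N$ in $\cK$. So $NW$ is dense in $\cK$, and so is
$N^{1/2}W=N^{-1/2}NW$. For $c\in C_n^\infty$ and $w\in W$ we have $H_cw\in W$
and $TH_cw=H_cTw$. Therefore
\[ B_cN^{1/2}w=N^{-1/2}H_cw\in\cK,\qquad
   TB_cN^{1/2}w=N^{-1/2}H_cTw=B_cTN^{1/2}w . \]
Thus $B_c$ preserves $\cK$ and commutes with $T$ there. Being selfadjoint, it
also preserves $\cK^\bot$, so it commutes with $T$ on $\cH$. By \eqref{eq:res},
$T$ commutes with $\pi(\exp(c+\eps n))$. Letting $\eps\to0$ and using the
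density of $C_n^\infty$ in $C_n$, we conclude that $T$ commutes with
$\pi(G_n)$. Compressing by $P_0$ proves \eqref{eq:claim}.

\smallskip\noindent\textbf{Step 6: Passing to the whole group.}
Since $C_n\cup C_{n'}\subseteq C_{n+n'}$, the groups $G_n$, where $n\in C^0$
and $n\ge\bd$, form a directed family, and the corresponding cones $C_n$
exhaust the union in (D2). By continuity, $P_0\pi(g)P_0\in\cN$ for all $g$ in
the closure of $\bigcup_nG_n$. By (D2), this closed subgroup contains all
conjugates of $\exp(\R\bd)$, hence the normal subgroup $R$ that they generate.
Let $F$ be the group generated by $\exp(\ff)$. Then $P_0\pi(g)P_0\in\cN$ for
all $g$ in the group $FR$. So $\cM:=\pi(FR)''$ satisfies $P_0\cM P_0=\cN$.

By (T2) and continuity,
\[ \mathfrak m:=\{x\in\g^\flat:\pi(\exp\R x)\subseteq\cM\} \]
is a closed linear subspace, and it contains $\ff$. Each product
$\exp(s\alpha_tx)\exp(-sx)$ is a commutator with $\exp(t\bd)$ and thus lies in
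$R$. So (T2) also gives $\alpha_tx-x\in\mathfrak m$. It follows that
$\co(x)\subseteq x+\mathfrak m$, and (D1) implies $\mathfrak m=\g^\flat$.
Therefore $\cM\supseteq\pi(\exp\g^\flat)''=\pi(G^\flat)''$. This gives equality
in \eqref{eq:chain}, and hence \eqref{eq:strict}.
\end{proof}

\section{Automatic strictness}\label{sec:auto}

In this section we verify (D1) and (D2) by averaging over $\alpha$, and we
derive some consequences.

\subsection{Proof of the Main Theorem}\label{ss:main}

Write $\alpha(f)x:=\int_\R f(t)\alpha_tx\,dt$ whenever the integral converges.
We consider three conditions on the action on $\g^\flat$. For Lie groups they
can be checked on $\g$, because $\bd$ is fixed.
\begin{itemize}
\item[(AP)] Every orbit map $t\mapsto\alpha_tx$ extends continuously to the
Bohr compactification $b\R$.
\item[(SG)] Every orbit grows at most polynomially in each continuous
seminorm. There is $\delta>0$ such that
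$\alpha(f)\g^\flat\subseteq\ff$ for all real Schwartz functions $f$ with
$\supp\hat f\subseteq[-\delta,\delta]$.
\item[(ME)] The group $\alpha_\R$ is equicontinuous, and $\ff$ together with
the vectors $\alpha_tx-x$ spans a dense subspace.
\end{itemize}
Condition (AP) holds for periodic actions, and for equicontinuous actions whose
eigenvectors span a dense subspace of the complexification. For Lie groups,
the density requirement in (ME) follows from the condition
$\g=\ker D\oplus\overline{D(\g)}$, called (L4) in \cite{NR}. We call $\pi$
\emph{semibounded} if the operators $H_x$ are uniformly bounded below on a
non-empty open subset of $\g^\flat$.

In view of Example~\ref{ex:trotter}(c), the following is the precise form of
the Main Theorem.

\begin{thm}\label{thm:main}
Let $\pi$ be a ground state representation and a Trotter representation.
Assume one of the following:
\begin{itemize}
\item[\rm(a)] {\rm(AP)} holds;
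\item[\rm(b)] {\rm(SG)} holds;
\item[\rm(c)] {\rm(ME)} holds and $0$ is isolated in $\Spec(H)$;
\item[\rm(d)] {\rm(ME)} holds and $\pi$ is semibounded.
\end{itemize}
Then $P_0\pi(G)''P_0=\pi^0(G^0)''=\cN$, so that $\pi$ is strict.
\end{thm}

\begin{proof}
In each case we check (D1) and show that $\bigcup_{n\in C^0}C_n$ is dense in
$C$, which implies (D2). Below, $\varphi\ge0$ denotes a function in $C_c(\R)$
with integral $1$. Note that $\alpha(\varphi)x\to x$ as $\supp\varphi$ shrinks
to $0$.

\smallskip\noindent(a) Denote the extended orbit map by $s\mapsto\alpha_sx$,
and let $ds$ be the normalized Haar measure of $b\R$. Then
$x^0:=\int\alpha_sx\,ds$ lies in $\co(x)\cap\ff$. Let $c\in C$, so that
$c^0\in C^0$. For a continuous probability density $\psi$ on $b\R$ we have
\[ 0\le\int\psi(s)\alpha_sc\,ds\le\|\psi\|_\infty\,c^0 . \]
The middle term tends to $c$ as the support of $\psi$ shrinks to the identity.

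\smallskip\noindent(b) Choose $h\ne0$ with
$\hat h\in C_c^\infty((-\delta/2,\delta/2))$, and let $f$ be the multiple of
$|h|^2*|h|^2$ with integral $1$. The zeros of $h$ are isolated, so $f>0$
everywhere. Further, $\supp\hat f\subseteq[-\delta,\delta]$. Hence
$x^0:=\alpha(f)x\in\co(x)\cap\ff$. Each $\varphi$ satisfies $\varphi\le Kf$ for
some $K$. For $c\in C$ this gives $0\le\alpha(\varphi)c\le Kc^0$, with
$c^0\in C^0$.

\smallskip\noindent For (c) and (d), we first derive (D1) from (ME). The means
$\frac1T\int_0^T\alpha_t\,dt$ are equicontinuous. They fix $\ff$, and they tend
to $0$ on the vectors $\alpha_tx-x$ as $T\to\infty$. By density and
completeness they converge at every $x$, and the limit $x^0$ lies in
$\co(x)\cap\ff$.

\smallskip\noindent(c) Let $\Spec(H)\subseteq\{0\}\cup[4b,\infty)$ with $b>0$,
and put
\[ f(t):=\frac{\sin^2(bt)}{t^2}+\frac{\cos^2(bt)}{(t+\pi/(2b))^2}. \]
This is the sum of a Fej\'er kernel and a translate of it. So
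$\supp\hat f\subseteq[-2b,2b]$, and $f$ lies between two positive multiples of
$(1+t^2)^{-1}$. The same bounds hold for $f*\varphi$. Given $c_0\in C$, put
\[ c:=\alpha(\varphi)c_0,\qquad n:=\alpha(f)c=\alpha(f*\varphi)c_0 . \]
The bounds on $f*\varphi$ yield a constant $K$ with $c\le Kn$ and
$\alpha_tn\le K(1+t^2)n$ for all $t$. As $c$ approximates $c_0$, it remains to
show that $n\in C^0$.

Since $q_n(U_{-t}u)=q_{\alpha_tn}(u)$, the operators $U_t$ act on the Hilbert
space $\cF=\dom q_n$ with norm $O(1+|t|)$. This group on $\cF$ is weakly
continuous. Hence it is strongly continuous, and so is its adjoint group. Thus
$t\mapsto B_{\alpha_tc}$ is continuous. By the gap, $P_0=\int\chi(t)U_t\,dt$
for a Schwartz function $\chi$, which shows that $P_0\cF\subseteq\cF$.

Apply Lemma~\ref{lem:limit} to $n_r:=\int_{-r}^rf(t)\alpha_tc\,dt$, and then to
the limit $n_r\to n$. The latter is possible because $n_r\le n$ and the
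operators $B_{n_r}$ increase. We obtain
\[ q_n(u,v)=\int_\R f(t)\,q_c(U_{-t}u,U_{-t}v)\,dt\quad\text{for }u,v\in\cF . \]
Now let $u\in\cF\cap\cH^0$ and $v\in\cF\cap(\cH^0)^\bot$. As $f$ is integrable
and $\int f(t)q_c(U_{-t}v)\,dt<\infty$, the integral $\int f(t)U_{-t}v\,dt$
converges absolutely in the Hilbert space $\dom q_c$. Its value is
$\hat f(-H)v=0$. Therefore $q_n(u,v)=0$. So $P_0$ reduces the form $q_n$, and
$n\in C^0$.

\smallskip\noindent(d) Replace $G$ by $G\times\T$ and $\g^\flat$ by
$\g^\flat\oplus\R$, where $\T$ is fixed by $\alpha$ and acts by scalars. This
changes neither the hypotheses nor the algebras in \eqref{eq:chain}. Now $C$
has an interior point $x$. By equicontinuity there is a $0$-neighbourhood $V$
with $\alpha_tx+V\subseteq C$ for all $t$. Since $C$ is closed and convex,
$x^0+V\subseteq C$. Hence $x^0\in C^0$ and $C_{x^0}=C$.
\end{proof}

\subsection{Consequences}

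\begin{cor}[Unique extension]\label{cor:unique}
Let $(G,\alpha)$ be a Trotter pair satisfying {\rm(AP)} or {\rm(SG)}.
\begin{itemize}
\item[\rm(i)] For two ground state representations, every unitary
$G^0$-equivalence between their ground state spaces extends uniquely to a
unitary $G$-equivalence.
\item[\rm(ii)] A ground state representation is irreducible, factorial, or of
type {\rm I} if and only if $\pi^0$ is. In particular, it is of type {\rm I} if
$G^0$ is abelian or compact.
\item[\rm(iii)] If $\alpha$ is periodic, these statements apply to every
positive energy representation of $G$, equipped with its minimal implementing
group $U$.
\end{itemize}
\end{cor}

\begin{proof}
All ground state representations are strict by Theorem~\ref{thm:main}, and this
implies (i) by \cite[\S2.3]{NR}. The properties in (ii) depend only on the
commutant. In the periodic case, the Borchers--Arveson Theorem shows that
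minimal positive energy representations are ground state representations
\cite[\S2.1]{NR}.
\end{proof}

\begin{ex}
(a) On a compact connected group, $\alpha$ is implemented by a one-parameter
subgroup \cite[\S7]{NR}, so (AP) holds. It also holds for direct limits of
$\alpha$-invariant compact connected Lie groups.

(b) Let $G$ be a connected Banach--Lie group and $D$ a bounded derivation such
that $e^{\R D}$ is bounded and $0$ is isolated in $\Spec(D)$. Then $\g_\C$ is
the sum of the fixed points and two Arveson spectral subspaces bounded away
from $0$ \cite[App.~A.1]{NR}. Hence (SG) holds, and \emph{every} continuous
ground state representation is strict. In \cite[\S5.3]{NR} this is proved for
smooth representations with norm continuous $\pi^0$.
\end{ex}

\begin{ex}\label{ex:nonsmooth}
Let $G=L^1([0,1],\R)\times L^2([0,1],\C)$ with the pointwise Heisenberg
multiplication, and let $\alpha_t(z,v)=(z,e^{it}v)$. This is a Banach--Lie
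group with a smooth periodic action. The Fock representation of the
$3$-dimensional Heisenberg group, applied pointwise, defines a continuous
ground state representation on $L^2([0,1],\ell^2)$, where $H$ is the number
operator. For each $u\ne0$ there is $z\in L^1$ such that $zu$ is not square
integrable. So no non-zero vector is differentiable, and the results based on
holomorphic induction do not apply. Theorem~\ref{thm:main}(a) does.
\end{ex}

In finite dimensions, no condition on the non-zero spectrum of $D$ is needed.

\begin{cor}
Let $G$ be a connected finite dimensional Lie group and suppose that
$\ker D^2=\ker D$. Then every ground state representation of $(G,\alpha)$ is
strict.
\end{cor}

\begin{proof}
Let $\mathfrak n\subseteq\g$ be the smallest ideal of $\g^\flat$ such that
$\operatorname{ad}\bd$ is semisimple with purely imaginary spectrum on
$\g^\flat/\mathfrak n$. Moore's Theorem \cite[Thm.~1.1]{Mo80} asserts that the
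closed normal subgroup $M$ generated by $\exp\mathfrak n$ fixes every
eigenvector of $H$. As $\cH^0$ is cyclic, $M\subseteq\ker\pi$. The pair
$(G/M,\alpha)$ satisfies (AP), so Theorem~\ref{thm:main} applies to it. Every
fixed element in the Lie algebra of $G^\flat/M$ lifts to the generalized kernel
of $\operatorname{ad}\bd$, which equals $\ff$ by assumption. Hence $G$ and
$G/M$ define the same algebra $\cN$, and $P_0\pi(G)''P_0=\cN$.
\end{proof}

\section{Counterexamples and an open problem}\label{sec:counter}

We close by showing that some hypotheses on the group and on the action are
needed. Suppose that $\chi\ne1$ is a continuous $\alpha$-invariant character of
$G$ which is trivial on $G^0$. With $U_t=\mathbf 1$, the characters $1$ and
$\chi$ are strict ground state representations. Their sum is a ground state
representation with $\pi(G)'\cong\C^2$ and $\pi^0(G^0)'=M_2(\C)$, so it is not
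strict. Each of the following examples therefore answers the question on direct
sums in the negative. In the first three, $\alpha$ is periodic.

\begin{ex}
(a) (A disconnected group) Let $G=\mathrm O_2(\R)$, with $\alpha$ given by
conjugation with rotations. Then $G^0=\mathrm{SO}_2(\R)$, and we take
$\chi=\det$.

(b) (An incomplete Lie algebra) Let $G$ be the real vector space of rational
functions which vanish at $0$, have no poles on $\T$, and are real on $\T$.
With the topology of $C^\infty(\T)$, this is a connected abelian Lie group.
Rotations act smoothly on it, and $G^0=\{0\}$. Take $\chi(f)=\exp(i\int_\T f)$,
using the normalized Haar measure. This character is non-trivial because $G$
contains the Poisson kernel $\frac{(1-r^2)z}{(z-r)(1-rz)}$, $0<r<1$, whose
integral is $1$.

(c) (A connected Polish group) Let $G=L^1(\T,\Z)$, a closed subgroup of
$L^1(\T,\R)$, with the rotation action. Cutting off a function along a growing
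arc shows that $G$ is path connected. Here $G^0=\Z$, and we take
$\chi(f)=\exp(2\pi i\int_\T f)$.

(d) (A Trotter pair) Let $G=\R^2$ and $\alpha_t(a,b)=(a,b+ta)$. Then
$G^0=\{0\}\times\R$, and we take $\chi(a,b)=e^{ia}$.
\end{ex}

The non-strict representations of a Banach Heisenberg group in \cite[\S4]{NR}
show that equicontinuity of $\alpha$ does not suffice either; there the density
condition in (ME) fails. The following case remains open.

\begin{prob}\label{prob:open}
Let $(G,\alpha)$ be a Trotter pair satisfying (ME). Is every ground state
representation strict?
\end{prob}

Under (ME), condition (D1) always holds. What we cannot supply is (D2), or a
substitute for it, when $\alpha$ is not almost periodic, the spectra of
$\alpha$ and of $H$ both accumulate at $0$, and $\pi$ is not semibounded.

\end{document}
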